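\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\V}{\mathrm{V}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\ZFC}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\GCH}{\ensuremath{\mathsf{GCH}}}
\newcommand{\AP}{\mathsf{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\st}{\;|\;}
\newcommand{\To}{\longrightarrow}
\newcommand{\seq}[2]{\langle#1\;|\;#2\rangle}
\newcommand{\Prikry}{P\v{r}\'{\i}kr\'{y}}
\newcommand{\Bukovsky}{Bukovsk\'{y}}
\newcommand{\claim}[2]{\begin{enumerate}\item[{#1}]{\em #2}\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
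\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Boolean Ultrapowers and Extender Embeddings]{Boolean Ultrapowers, Extender Embeddings, and Long Iterations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean ultrapowers, extenders, strong cardinals, iterated ultrapowers, Cohen algebras}
\subjclass[2020]{03E55, 03E40, 03E05, 03C20}

\begin{abstract}
We show that many standard extender embeddings are Boolean ultrapowers, a possibility raised by Hamkins and Seabold. In \ZFC, this is true of all strongness and almost hugeness extender embeddings of inaccessible length, and under \GCH, of all strongness embeddings of regular length. Under \GCH{} and an approachability hypothesis, a short $\lambda$-strongness embedding with critical point $\kappa$ is a Boolean ultrapower if and only if $\cf(\lambda)>\kappa$. We also characterize the Boolean ultrapowers by the Cohen algebras at $\kappa$. The $\omega$-th iterate of a short strong extender of regular length is again a Boolean ultrapower, and it satisfies an intersection theorem of \Bukovsky-Dehornoy type, with a generic object that lies in $\V$. Finally, we prove in \ZFC{} that the $\alpha$-th iterate of a nonprincipal countably complete ultrafilter is a Boolean ultrapower if and only if $\alpha\le\omega$. Fuchs and Hamkins had shown this to be consistent for normal measures.
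\end{abstract}

\maketitle

\section{Introduction}

A well-founded Boolean ultrapower $j:\V\To M$ is accompanied by a filter that is generic over $M$ and yet belongs to $\V$. The classical example is due to \Bukovsky{} \cite{Buk77}: the $\omega$-th iterate of a normal measure is a Boolean ultrapower by the algebra of \Prikry{} forcing, and the generic object is the critical sequence. This paper is about two questions on how far that example reaches.
\begin{enumerate}
\item Are the extender embeddings that witness large cardinal properties Boolean ultrapowers?
\item Can an iteration of one ultrafilter of length greater than $\omega$ be a Boolean ultrapower?
\end{enumerate}

The first question comes from the end of \cite{HS}, where Hamkins and Seabold express the hope that extender embeddings can be so realized, and that this will uncover generic objects attached to them. They obtain well-founded Boolean ultrapowers from ordinary ultrapowers and from strongly compact cardinals. The examples of Fuchs and Hamkins \cite{FH}, studied further in \cite{Fuchs}, are iterations of normal measures. We know of no earlier result of this kind for strong extenders.

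We show that the answer is positive for every $\lambda$-strongness embedding, short or long, if $\lambda$ is inaccessible, or if $\lambda$ is regular and \GCH{} holds (Theorem \ref{thm:regular}). It is also positive for almost hugeness embeddings (Theorem \ref{thm:tower}). The generic object is a Cohen-generic function $h$ such that $h\circ j$ enumerates the generators of the extender. At singular $\lambda$, the answer depends on the cofinality: a short $\lambda$-strongness embedding with critical point $\kappa$ is a Boolean ultrapower exactly if $\cf(\lambda)>\kappa$ (Theorem \ref{thm:classification}). Here we assume \GCH, and for the positive direction also approachability at the successors of singular cardinals of cofinality $\kappa$. We do not know whether the latter can be dropped. The method for the singular case does not need strongness. Under the same assumptions, it applies to every short embedding whose generators are bounded below $j(\kappa)$ and whose target is closed under $\kappa$-sequences, and it characterizes the Boolean ultrapowers by Cohen algebras (Theorem \ref{thm:Cohen}).

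Altering a generic on the range of $j$ is the idea of Woodin's surgery argument, see \cite{Cummings}. Ben Shalom \cite{BenShalom} showed how to stretch a generic for $\Add(j(\kappa),j(\kappa))$ to one for $\Add(j(\kappa),j(\lambda))$ for $\lambda$ below $\kappa^{+\kappa}$. We take such a stretching past the singular cardinals of cofinality $\kappa$, with a matrix in the style of Foreman and Magidor \cite{FM}. For other constructions of generics over ultrapowers inside $\V$, see \cite{BG}.

As for the second question, Fuchs and Hamkins showed that a positive answer for a normal measure requires an inner model with $o(\kappa)>\kappa$, and that the answer is negative for a measurable cardinal that is absolutely the least one. We prove that it is negative in \ZFC, for every countably complete ultrafilter (Theorem \ref{thm:long}). At length $\omega$, on the other hand, \Bukovsky's theorem extends to strong extenders, and so does the theorem of \Bukovsky{} and Dehornoy \cite{Buk77,Deh} that identifies the generic extension of the limit model as an intersection (Theorem \ref{thm:omega}). The intersection theorem for extenders in Hayut's \cite{Hayut}, which builds on Merimovich's \cite{Mer}, uses a filter obtained by forcing over $\V$. Ours lies in $\V$, but it is not generic for the extender based \Prikry{} forcing considered there.

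We use the following conventions.
\begin{enumerate}
\item An \emph{embedding} $j:\V\To M$ is elementary, nontrivial and definable from parameters, and $M$ is transitive. Its critical point is called $\kappa$.
\item $M$ is \emph{generated by} $R$ if every element of $M$ is of the form $j(f)(a)$ with $a\in R$. We call $j$ \emph{short} if $M$ is generated by $j(\kappa)$.
\item $j$ \emph{is a Boolean ultrapower} if it is the Boolean ultrapower embedding $\V\To\check{\V}_U$ given by an ultrafilter $U\in\V$ on a complete Boolean algebra $\B$. We then call $\V^\B/U$ the \emph{Boolean model}. It is a generic extension of $M$, and we take it to be transitive.
\item \emph{Generic extensions} are by set forcing and are contained in $\V$.
\item $\Fn(I,J,\nu)$ is the set of partial functions from $I$ to $J$ of size less than $\nu$, ordered by reverse inclusion. The \emph{support} of a set of functions is the union of their domains. The \emph{lottery sum} of a family of posets is their disjoint union, with a greatest element added.
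\end{enumerate}

Section \ref{sec:tools} contains a criterion for being a Boolean ultrapower and an obstruction to it. Section \ref{sec:extenders} treats extenders of regular length and the negative result for singular length. Section \ref{sec:Cohen} is about Cohen algebras and completes the classification, and Section \ref{sec:iterations} is about iterations.

\section{Recognizing Boolean ultrapowers}
\label{sec:tools}

Our positive results rest on the following theorem.

\begin{thm}[{\cite[Theorem 38]{HS}}]
\label{thm:HS}
Let $j:\V\To M$ be an embedding, $\B$ a complete Boolean algebra, and $F\sub j(\B)$ an $M$-generic filter. For a maximal antichain $A\sub\B$, let $b_A$ be the element of $F\cap j(A)$. If every element of $M$ has the form $j(f)(b_A)$, then $j$ is the Boolean ultrapower by $U=j^{-1}[F]$, and $\V^\B/U=M[F]$.
\end{thm}

We restate it so that neither antichains nor the forcing need to be mentioned.

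\begin{lem}
\label{lem:criterion}
Let $j:\V\To M$ be an embedding, $N=M[G]$ a generic extension, and $z\in N$. Suppose that every element of $M$ is $\Sigma_1$-definable in $N$ from $z$ and parameters in $\ran(j)$. Then $j$ is a Boolean ultrapower with Boolean model $N$. If $G$ is generic for $j(\P)$ and $z=j(\dot z)^G$, then the algebra can be taken to be the completion of $\P$.
\end{lem}

\begin{proof}
Assume first that $G$ and $z$ are as in the last sentence. Let $\B$ be the completion of $\P$, and let $F\sub j(\B)$ be the generic filter determined by $G$. Suppose $x\in M$ is defined in $N$ by $\varphi(x,z,j(p))$. Let $\tau$ be a name for the unique solution of $\varphi(\cdot,\dot z,\check p)$, if there is a unique one and it lies in the ground model, and for $\emptyset$ otherwise. There are a maximal antichain $A$ and a function $f$ on $A$ such that each $a\in A$ forces $\tau$ to be $f(a)$. Then $x=j(\tau)^F=j(f)(b_A)$, so Theorem \ref{thm:HS} applies.

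In general, let $G$ be generic for $\Q$, let $z=\dot y^G$, and choose $\eta$ with $(\Q,\dot y)\in j(\V_\eta)$. Let $\P$ be the lottery sum that has one copy of $\mathbb{R}$ for each pair $(\mathbb{R},\dot x)\in\V_\eta$ of a poset and a name for it. Let $\dot z$ name the value of the $\dot x$ attached to the summand chosen by the generic. Viewing $G$ as generic for $j(\P)$ through the summand $(\Q,\dot y)$, we are in the first case.
\end{proof}

The negative results play the next two lemmas against each other.

\begin{lem}[{cf.~\cite[Theorem 28]{HS}}]
\label{lem:closure}
Let $j$ be a Boolean ultrapower with Boolean model $N$. For every sequence $\seq{x_\alpha}{\alpha<\eta}$ of elements of $N$, there is a function $H\in N$ with $H(j(\alpha))=x_\alpha$ for all $\alpha<\eta$. Thus, if $j[\eta]\in N$, then $N$ is closed under $\eta$-sequences. In particular, $N$ is closed under $\kappa$-sequences.
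\end{lem}

\begin{proof}
Choose names $\tau_\alpha$ with $x_\alpha=[\tau_\alpha]_U$, and let $H$ be the class of the canonical name for the sequence of their values.
\end{proof}

\begin{lem}
\label{lem:obstruction}
Let $W$ be an inner model of \ZFC, let $k:W\To M$ be a nontrivial elementary embedding definable in $W$, and let $N$ be a generic extension of $M$. Then $k\rest\eta\notin N$ for some ordinal $\eta$.
\end{lem}

\begin{proof}
Otherwise, every set of ordinals $x\in W$ belongs to $N$, since $x=k^{-1}[k(x)]$. So $M\sub W\sub N$. An intermediate model of \ZFC{} is a generic extension of the ground model \cite[Lemma 15.43]{Jech}, so $W$ is a generic extension of $M$. But by a theorem of Woodin \cite[Theorem 5]{HKP}, a generic extension has no nontrivial elementary embedding into its ground model that is a class of the extension.
\end{proof}

\section{Extender embeddings as single Boolean ultrapowers}
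\label{sec:extenders}

\begin{defn}
For a cardinal $\lambda$, an embedding $j:\V\To M$ is a \emph{$\lambda$-strongness embedding} if $H_\lambda\sub M$ and $M$ is generated by $H_\lambda$.
\end{defn}

Note that $H_\lambda=H_\lambda^M$ in this case, and that $\kappa<\lambda$ because $j$ is nontrivial. If $\lambda\le j(\kappa)$, then $j$ is short. The usual extender ultrapowers witnessing $\V_\gamma\sub M$ are of this form, with $\lambda=|\V_\gamma|$, if $\gamma$ is inaccessible or if \GCH{} holds.

\begin{obs}
\label{obs:closed}
If $j:\V\To M$ is a $\lambda$-strongness embedding and $\cf(\lambda)>\kappa$, then $M$ is closed under $\kappa$-sequences.
\end{obs}

\begin{proof}
The sequence $\seq{j(f_\xi)(a_\xi)}{\xi<\kappa}$ is computed from $j(\vec f)$ and $\vec a\in H_\lambda$.
\end{proof}

\subsection{Regular length}

The forcings we use need not be ${<}\lambda$-closed in $\V$. It will be enough that they are closed on the support of each antichain.

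\begin{lem}
\label{lem:Baire}
Let $\lambda$ be regular, and let $\Q\in M$ be a set of functions of size less than $\lambda$, ordered by reverse inclusion, which contains the union of any two of its members that are compatible as functions. Let $h_0\sub\bigcup\Q$ be a function. Suppose that $M$ contains at most $\lambda$ maximal antichains of $\Q$, and that the support $S$ of each of them satisfies:
\begin{enumerate}
\item $|S\cap\dom(h_0)|<\lambda$;
\item every function $q\sub\bigcup\Q$ with $\dom(q)\sub S$ and $|q|<\lambda$ belongs to $\Q$.
\end{enumerate}
Then there is a function $h\supseteq h_0$ such that $\{p\in\Q\st p\sub h\}$ is an $M$-generic filter.
\end{lem}

\begin{proof}
List the antichains as $\seq{A_i}{i<\lambda}$, with supports $S_i$. We choose $p_i\in A_i$ recursively, so that $h_i=h_0\cup\bigcup_{i'<i}p_{i'}$ is always a function. At stage $i$, the function $h_i\rest S_i$ has size less than $\lambda$, by (1) and regularity. So it is a condition, by (2). Let $p_i\in A_i$ be compatible with it. Since $\dom(p_i)\sub S_i$, the union $h_i\cup p_i$ is a function. In the end, let $h=\bigcup_{i<\lambda}h_i$.
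\end{proof}

We use Kunen's theorem \cite{Kunen71} in the form that $j[\sup_n j^n(\kappa)]\notin M$. If $j$ is a $\lambda$-strongness embedding and $\lambda$ is regular, it follows that there is a $\theta=j^n(\kappa)$ with
\[\theta<\lambda\le j(\theta).\]
Since $H_\lambda\sub M$, induction shows that $j^m(\kappa)$ is inaccessible for all $m\le n$. Also, $H_\lambda\sub j(\V_\theta)$, so every element of $M$ has the form $j(f)(a)$ with $\dom(f)=\V_\theta$ and $a\in H_\lambda$.

\begin{lem}
\label{lem:generic}
Let $\lambda$ be regular, let $j:\V\To M$ be a $\lambda$-strongness embedding, and suppose $M\models|H_\lambda|=\lambda$. Let $|I|=\lambda$ and $b:I\To H_\lambda$. Then there is a function $h:j(I)\To H_\lambda$ which is $M$-generic for $\Fn(j(I),H_\lambda,\lambda)^M$ and satisfies $h(j(i))=b(i)$ for all $i\in I$.
\end{lem}

\begin{proof}
We may assume that $I=\lambda$. We apply Lemma \ref{lem:Baire} to the poset $\Q=\Fn(j(\lambda),H_\lambda,\lambda)^M$ and to $h_0=\{(j(\alpha),b(\alpha))\st\alpha<\lambda\}$. Let $\theta$ be as above.

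In $M$, $\Q$ is $\lambda^+$-c.c., by the $\Delta$-system lemma. Since $\lambda<j(\lambda)$, its antichains in $M$ are elements of $j(H_\lambda)$. Each element of $j(H_\lambda)$ is represented by a pair $(f,a)$ with $f:\V_\theta\To H_\lambda$ and $a\in H_\lambda$, and such pairs belong to $H_\lambda$. So there are at most $\lambda$ such antichains.

Let $S$ be the support of one of them. Then $|S|^M\le\lambda\le j(\theta)$. So $S=j(f)(a)$, where each value of $f$ is a subset of $\lambda$ of size at most $\theta$. The set $d=\bigcup\ran(f)$ has size at most $\theta$, and $S\sub j(d)$. Hence $S\cap j[\lambda]\sub j[d]$, which gives (1). For (2), fix an injection $u:S\To\lambda$ in $M$. If $q$ is a partial function from $S$ to $H_\lambda$ of size less than $\lambda$, then $q\circ u^{-1}\in H_\lambda\sub M$, and so $q\in\Q$.

The resulting $h$ is total, by genericity.
\end{proof}

\begin{thm}
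\label{thm:regular}
Let $j:\V\To M$ be a $\lambda$-strongness embedding, where $\lambda$ is regular and $M\models|H_\lambda|=\lambda$. Then $j$ is a Boolean ultrapower. If $\lambda\le j(\kappa)$, the algebra can be chosen to be $\kappa^+$-c.c.~and of size $\lambda$.
\end{thm}

The assumptions on $\lambda$ hold if $\lambda$ is inaccessible, and under \GCH, they hold for all regular $\lambda$. Superstrong embeddings with an inaccessible target are the case $\lambda=j(\kappa)$.

\begin{proof}
Let $\P$ be the lottery sum of the posets $\Fn(\lambda,H_\nu,\nu)$ for regular $\nu\le\theta$. It is $\theta^+$-c.c., and its completion has size $\lambda$. As $\lambda\le j(\theta)$, one summand of $j(\P)$ is $\Fn(j(\lambda),H_\lambda,\lambda)^M$. Apply Lemma \ref{lem:generic} to a surjection $b:\lambda\To H_\lambda$. This gives an $M$-generic filter for $j(\P)$ whose generic function $h$ maps $j[\lambda]$ onto $H_\lambda$. Every element of $M$ is then of the form $j(f)(h(j(\alpha)))$, and Lemma \ref{lem:criterion} applies.
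\end{proof}

\begin{cor}
Let $\kappa<\lambda$, where $\lambda$ is inaccessible. Then $\kappa$ is $\lambda$-strong if and only if there is an ultrafilter on a $\kappa^+$-c.c.~complete Boolean algebra whose Boolean ultrapower is well-founded, has critical point $\kappa$, and contains $\V_\lambda$. \qed
\end{cor}

These Boolean ultrapowers are not ordinary ultrapowers. Each of the ultrapowers $M_A$ associated to a maximal antichain $A$ is given by an ultrafilter on a set of size at most $\kappa$, so a nontrivial $M_A$ does not contain $\V_{\kappa+2}$. For the same reason, the intersection of the models $M_A$, which is studied in \cite{FH}, is not the Boolean model here.

\subsection{Almost hugeness}

The generators of an almost hugeness embedding do not lie in $H_\lambda$, but they can be written into a Levy collapse.

\begin{thm}
\label{thm:tower}
Let $\lambda$ be inaccessible, and let $j:\V\To M$ be an embedding such that $j[\alpha]\in M$ for all $\alpha<\lambda$ and $M$ is generated by these sets. Then $j$ is a Boolean ultrapower.
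\end{thm}

The almost hugeness embeddings derived from towers of measures are the case $j(\kappa)=\lambda$.

\begin{proof}
Every element of $M$ is $j(f)(j[\alpha])$ for some $\alpha<\lambda$ and some $f$ with domain $\mathcal{P}(\alpha)$, and $\alpha$ may be increased at will. It follows that $M$ is closed under sequences of length less than $\lambda$, that $j(\lambda)=\sup j[\lambda]$, and that $|j(\V_\lambda)|=\lambda$. By Kunen's theorem, $\lambda<j(\lambda)$.

Let $\P$ be the lottery sum, over regular $\nu<\lambda$, of the posets
\[\{p\in\Fn(\lambda,\V_\lambda,\nu)\st p(\alpha)\sub\alpha\text{ for all }\alpha\in\dom(p)\},\]
and let $\Q$ be the summand of $j(\P)$ with index $\lambda$. In $M$, $j(\lambda)$ is inaccessible and $\Q$ is $j(\lambda)$-c.c. So the antichains of $\Q$ in $M$ belong to $j(\V_\lambda)$, and the support of each is contained in some $j(\alpha)$ with $\alpha<\lambda$. Together with the closure of $M$, this shows that Lemma \ref{lem:Baire} applies to $h_0=\{(j(\alpha),j[\alpha])\st\alpha<\lambda\}$. Now use Lemma \ref{lem:criterion} as before.
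\end{proof}

\subsection{A limitation}

\begin{thm}
\label{thm:limitation}
Let $\lambda$ be a singular strong limit cardinal, and let $j:\V\To M$ be a $\lambda$-strongness embedding with $j[\cf(\lambda)]\in M$. Then $j$ is not a Boolean ultrapower.
\end{thm}

This covers the case $\cf(\lambda)\le\kappa$, and in particular the extender embeddings with $j(\lambda)=\lambda$ and $\V_\lambda\sub M$.

\begin{proof}
Suppose $j$ is a Boolean ultrapower with Boolean model $N$. By Lemma \ref{lem:closure}, $N$ is closed under $\cf(\lambda)$-sequences. Every subset of $H_\lambda$ is a union of $\cf(\lambda)$ elements of $H_\lambda$, and so it belongs to $N$.

Let $\theta\le\lambda$ be least with $j(\theta)\ge\lambda$. If $\xi<\theta$, then $j(2^{|\xi|})<\lambda$. So $\theta$ is a strong limit cardinal, and $|H_\theta|=\theta$. Moreover, $j\rest H_\theta$ is a subset of $H_\lambda$, hence in $N$. By Lemma \ref{lem:closure} again, $N$ is closed under $\theta$-sequences. Let
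\[E=\{(a,b,X)\st a,b\in H_\lambda,\ X\sub H_\theta\times H_\theta,\ (a,b)\in j(X)\}.\]
Then $E\in N$. For if $\theta<\lambda$, then $E\sub H_\lambda$. If $\theta=\lambda$, then $E$ is computed from $j\rest H_\lambda$, since $(a,b)\in j(X)$ iff $(a,b)\in j(X\cap H_\nu)$ for some $\nu<\lambda$.

The ordinals below $j(\xi)$ are the $j(f)(a)$ with $f:H_\theta\To\xi$ and $a\in H_\lambda$. All these pairs $(f,a)$ are in $N$, and $E$ determines how the ordinals they represent compare. So $N$ can compute $j(\xi)$ as an order type, uniformly in $\xi$. Thus $j\rest\eta\in N$ for all $\eta$, contradicting Lemma \ref{lem:obstruction}.
\end{proof}

\section{Cohen algebras and extenders of singular length}
\label{sec:Cohen}

At singular $\lambda$, the recursion of Lemma \ref{lem:Baire} is not available. We will instead start with one Cohen subset of $j(\kappa)$ and distribute its values over $j(\lambda)$. Write $\C_I=\Fn(I,\kappa,\kappa)$. For cardinals $\eta\ge\kappa$, the completion of $\C_\eta$ is the Cohen algebra of $\Add(\kappa,\eta)$. We will often use the following fact, which is proved as in Lemma \ref{lem:generic}: if $j$ is short and $S\in M$ has size at most $j(\kappa)$ in $M$, then $S\sub j(d)$ for some $d$ of size at most $\kappa$.

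\subsection{Injections that are locally in the ultrapower}

\begin{defn}
$\AP(\kappa,\lambda)$ says that for every cardinal $\nu$ with $\kappa<\nu<\lambda$ and $\cf(\nu)=\kappa$,
\begin{enumerate}
\item $[\nu]^{\le\kappa}$ has a cofinal subfamily of size $\nu^+$, and
\item there are a club $C\sub\nu^+$ and a sequence $\seq{a_\gamma}{\gamma<\nu^+}$ of subsets of $\nu^+$ such that every $\delta\in C$ of cofinality $\kappa^+$ has a cofinal subset of order type $\kappa^+$ whose proper initial segments all belong to $\{a_\gamma\st\gamma<\delta\}$.
\end{enumerate}
\end{defn}

This is vacuous for $\lambda\le\kappa^{+\kappa}$. Clause (1) follows from \GCH. Clause (2) is approachability at cofinality $\kappa^+$, and follows from $\square_\nu$, or even $\square^*_\nu$. So $\AP(\kappa,\lambda)$ holds for all $\lambda$ in the fine structural models of \cite{SZ}.

Given a sequence of sets $\vec y=\seq{y_\zeta}{\zeta<\eta}$ and a set $d$, let
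\[I(\vec y,d)=\{\zeta<\eta\st\text{there is no }\zeta'<\zeta\text{ with }d\cap y_\zeta\sub y_{\zeta'}\}.\]

\begin{lem}
\label{lem:matrix}
Let $\nu>\kappa$ be a cardinal of cofinality $\kappa$ satisfying (1) and (2) above. Then there is a sequence $\vec y=\seq{y_\zeta}{\zeta<\nu^+}$ of subsets of $\nu$, each of size less than $\nu$, such that every $d\in[\nu]^{\le\kappa}$ is contained in some $y_\zeta$ and satisfies $|I(\vec y,d)|\le\kappa$.
\end{lem}

\begin{proof}
Fix a cofinal family $\{d_\gamma\st\gamma<\nu^+\}$ in $[\nu]^{\le\kappa}$, witnesses $C$ and $\vec a$ for (2), and an increasing sequence $\seq{\nu_i}{i<\kappa}$ of cardinals above $\kappa$ that is cofinal in $\nu$. For $a\sub\nu^+$, let $a^*=\{\min(C\setminus\beta)\st\beta\in a\}$.

By recursion on $\alpha\in C$, we define sets $y^i_\alpha\sub\nu$ of size at most $\nu_i$, for $i<\kappa$, so that each of the following sets is contained in one of them:
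\begin{enumerate}
\item[(a)] $d_\gamma$, for $\gamma<\alpha$;
\item[(b)] $y^i_\beta$, for $\beta\in C\cap\alpha$ and $i<\kappa$;
\item[(c)] $\bigcup_{\beta\in a_\gamma^*}y^i_\beta$, for $i<\kappa$ and $\gamma<\alpha$ such that $|a_\gamma|\le\kappa$ and $a^*_\gamma\sub\alpha$.
\end{enumerate}
These are at most $\nu$ sets, each of size less than $\nu$. List them as $\seq{w_\xi}{\xi<\nu}$, and let $y^i_\alpha$ be the union of those $w_\xi$ with $\xi<\nu_i$ and $|w_\xi|\le\nu_i$. Let $\vec y$ enumerate the $y^i_\alpha$ in the lexicographic order of the pairs $(\alpha,i)$, which we identify with their positions. By (a), every $d\in[\nu]^{\le\kappa}$ is covered.

Suppose $|I(\vec y,d)|>\kappa$. Then more than $\kappa$ ordinals $\alpha$ occur as first coordinates in $I(\vec y,d)$. Let $\delta$ be the supremum of the first $\kappa^+$ of them. It is a limit point of $C$ of cofinality $\kappa^+$. Let $A\sub\delta$ be as in (2), so that $A^*$ is a cofinal subset of $\delta$. Since $|d\times\kappa|\le\kappa$, there is a proper initial segment $a$ of $A$ such that
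\[d\cap\bigcup_{\beta\in A^*}y^i_\beta\sub\bigcup_{\beta\in a^*}y^i_\beta\qquad\text{for all }i<\kappa.\]
Let $a=a_\gamma$ with $\gamma<\delta$, and choose $\epsilon\in C\cap\delta$ above $\gamma$ and $\sup a^*$. Now let $\alpha\in C\cap\delta$ and $i<\kappa$. By (b), $y^i_\alpha\sub y^{i'}_\beta$ for some $\beta\in A^*$ and $i'<\kappa$. By the displayed inclusion and (c), $d\cap y^i_\alpha\sub y^{i''}_\epsilon$ for some $i''$. So no pair $(\alpha,i)$ with $\epsilon<\alpha<\delta$ is in $I(\vec y,d)$, contrary to the choice of $\delta$.
\end{proof}

\begin{lem}
\label{lem:injection}
Let $j:\V\To M$ be short, and let $M$ be closed under $\kappa$-sequences. Let $\lambda=|j(\kappa)|$, and assume $\AP(\kappa,\lambda)$. Then for every set $Y$ of size at most $\lambda$, there is an injection $\iota_Y:j(Y)\To j(\kappa)$ such that $\iota_Y\rest j(d)\in M$ for all $d\in[Y]^{\le\kappa}$.
\end{lem}

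\begin{proof}
Since $M$ is closed under $\kappa$-sequences and $j(\kappa)$ is inaccessible in $M$, we have $\lambda^\kappa=\lambda$. So $\cf(\lambda)>\kappa$.

We argue by induction on $\nu=|Y|$, and may assume that $Y=\nu$. If $\nu\le\kappa$, the identity works. Let $\nu>\kappa$. If $\cf(\nu)=\kappa$, then $\nu<\lambda$, and we take $\vec y$ from Lemma \ref{lem:matrix}. Otherwise, $j$ is continuous at $\nu$, and we let $y_\zeta=\zeta$ for $\zeta<\nu$. In both cases, $\vec y$ has length at most $\lambda\le j(\kappa)$, its terms have size less than $\nu$, the sets $j(y_\zeta)$ cover $j(\nu)$, and $|I(\vec y,d)|\le\kappa$ for all $d\in[\nu]^{\le\kappa}$.

For $\xi<j(\nu)$, let $\zeta$ be least with $\xi\in j(y_\zeta)$, and let $\iota_\nu(\xi)$ be the G\"odel pair of $\zeta$ and $\iota_{y_\zeta}(\xi)$. This defines an injection into $j(\kappa)$. If $\xi\in j(d)$, then this $\zeta$ belongs to $I(\vec y,d)$, since $d\cap y_\zeta\sub y_{\zeta'}$ would give $\xi\in j(y_{\zeta'})$. So $\iota_\nu\rest j(d)$ is computed from
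\[\seq{\iota_{y_\zeta}\rest j(d\cap y_\zeta)}{\zeta\in I(\vec y,d)}.\]
This is a family of at most $\kappa$ elements of $M$, indexed by ordinals, so it belongs to $M$.
\end{proof}

\subsection{Characterizing the Boolean ultrapowers by Cohen algebras}

\begin{thm}
\label{thm:Cohen}
Let $j:\V\To M$ be an embedding with critical point $\kappa$, let $\lambda=|j(\kappa)|$, and assume $\AP(\kappa,\lambda)$. The following are equivalent:
\begin{enumerate}
\item $j$ is the Boolean ultrapower by an ultrafilter on the completion of $\C_\eta$, for some $\eta\ge\kappa$.
\item $j$ is short, $M$ is closed under $\kappa$-sequences, and $\V$ contains an $M$-generic filter for $j(\C_\kappa)$.
\end{enumerate}
In this case, one can take $\eta=\lambda$.
\end{thm}

\begin{proof}
Assume (1). Every element of $M$ is $j(f)(b_A)$ for a maximal antichain $A$, and $|A|\le\kappa$. So $j$ is short. The Boolean model is closed under $\kappa$-sequences, and $j(\C_\eta)$ adds none to $M$. So $M$ is closed under them. The generic filter for $j(\C_\eta)$ restricts to one for $j(\C_\kappa)$.

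Assume (2). Let $c:j(\kappa)\To j(\kappa)$ be $M$-generic for $j(\C_\kappa)$, let $\iota=\iota_\lambda$ be given by Lemma \ref{lem:injection}, and let $b:\lambda\To j(\kappa)$ be onto. Define $h:j(\lambda)\To j(\kappa)$ by
\[h(\xi)=\begin{cases}b(\alpha)&\text{if }\xi=j(\alpha),\\ c(\iota(\xi))&\text{if }\xi\notin j[\lambda].\end{cases}\]

\claim{$(*)$}{For every $d\in[\lambda]^{\le\kappa}$, the function $h\rest j(d)$ is $M$-generic for $j(\C_d)$.}

To see this, note that $c\circ\iota\rest j(d)$ is $M$-generic for $j(\C_d)$, because $\iota\rest j(d)$ is an injection in $M$. The function $h\rest j(d)$ results from it by overwriting with $r=h\rest j[d]$. As $|r|\le\kappa$, $r$ is in $M$ and is a condition. Overwriting by a condition preserves genericity: if $D$ is dense and open, then so is the set of $p$ such that $r\cup p\rest(\dom(p)\setminus\dom(r))\in D$. This proves $(*)$.

Let $G=\{p\in j(\C_\lambda)\st p\sub h\}$, and let $A\in M$ be a maximal antichain of $j(\C_\lambda)$. Its support has size at most $j(\kappa)$ in $M$, so it is contained in $j(d)$ for some $d\in[\lambda]^{\le\kappa}$. Then $A$ is a maximal antichain of $j(\C_d)$, and $G$ meets it by $(*)$. Thus $G$ is an $M$-generic filter. Since $h$ maps $j[\lambda]$ onto $j(\kappa)$, which generates $M$, Lemma \ref{lem:criterion} gives (1).
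\end{proof}

The generic filter in (2) is provided by a familiar counting argument.

\begin{lem}
\label{lem:Cohenexists}
Suppose that $2^\kappa=\kappa^+$, that $j:\V\To M$ is short, and that $M$ is closed under $\kappa$-sequences. If $M$ is generated by some $\beta<j(\kappa)$, or if $H_{j(\kappa)}\sub M$, then $\V$ contains an $M$-generic filter for $j(\C_\kappa)$.
\end{lem}

\begin{proof}
Let $\rho=\cf(j(\kappa))$. By the closure of $M$, $\rho>\kappa$. In the first case, the ordinals $\sup j(f)[\beta]$ for $f:\kappa\To\kappa$ are cofinal in $j(\kappa)$, so $\rho=\kappa^+$. Thus, in both cases, $j(\C_\kappa)$ is ${<}\rho$-closed in $\V$.

Fix a cofinal set $Z\sub j(\kappa)$ of size $\rho$. For $\xi\in Z$ and a function $f$ from $\kappa$ to the dense open subsets of $\C_\kappa$, the set $\bigcap_{a<\xi}j(f)(a)$ is dense and open. Every dense open set in $M$ contains one of these sets, and there are at most $2^\kappa\cdot\rho=\rho$ of them. A descending sequence of length $\rho$ meets them all.
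\end{proof}

\begin{cor}
Assume \GCH. Let $j:\V\To M$ be an embedding such that $M$ is closed under $\kappa$-sequences and generated by some $\beta<j(\kappa)$. If $\AP(\kappa,|j(\kappa)|)$ holds, then $j$ is a Boolean ultrapower by a Cohen algebra. \qed
\end{cor}

For example, under \GCH, $\kappa$ is $(\kappa+2)$-strong iff this is witnessed by the Boolean ultrapower by an ultrafilter on the completion of $\Add(\kappa,\kappa^{++})$.

\subsection{The classification of short strongness embeddings}

\begin{thm}
\label{thm:classification}
Assume \GCH. Let $j:\V\To M$ be a $\lambda$-strongness embedding with critical point $\kappa$ and $\lambda\le j(\kappa)$. If $\lambda$ is singular of cofinality greater than $\kappa$, assume $\AP(\kappa,\lambda)$. Then $j$ is a Boolean ultrapower if and only if $\cf(\lambda)>\kappa$.
\end{thm}

\begin{proof}
If $\cf(\lambda)\le\kappa$, use Theorem \ref{thm:limitation}. If $\lambda$ is regular, use Theorem \ref{thm:regular}. Otherwise, $M$ is closed under $\kappa$-sequences by Observation \ref{obs:closed}, and $|j(\kappa)|=\lambda$. If $\lambda=j(\kappa)$, then $H_{j(\kappa)}\sub M$. If $\lambda<j(\kappa)$, then for any bijection $u:\V_\kappa\To\kappa$, the set $j(u)[H_\lambda]$ is bounded in $j(\kappa)$ and generates $M$. So Lemma \ref{lem:Cohenexists} and Theorem \ref{thm:Cohen} apply.
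\end{proof}

\begin{question}
Can $\AP(\kappa,\lambda)$ be omitted from Theorem \ref{thm:classification}? More generally, is a short embedding $j:\V\To M$ a Boolean ultrapower whenever $M$ has a generic extension that is closed under $\kappa$-sequences?
\end{question}

\section{Iterated ultrapowers and the \Bukovsky-Dehornoy phenomenon}
\label{sec:iterations}

\subsection{The $\omega$-th iterate of a strong extender}

For an inner model $M$ of \ZFC{} and a set $z\sub M$, let $M[z]$ be the model of \ZFC{} constructed from $M$ and $z$. It is contained in every inner model that contains $z$ and in which $M$ is definable. We will recognize it as a generic extension by the following theorem.

\begin{thm}[\Bukovsky, \cite{Buk73}]
\label{thm:Bukovsky}
Let $M\sub N$ be inner models of \ZFC, and let $\delta$ be an infinite cardinal of $M$. Suppose that for every function $f:\eta\To\On$ in $N$, there is an $F\in M$ such that $f(\xi)\in F(\xi)$ and $|F(\xi)|^M\le\delta$ for all $\xi<\eta$. Then $N$ is a generic extension of $M$ by a forcing that is $\delta^+$-c.c.~in $M$.
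\end{thm}

Fix a $\lambda$-strongness embedding $j:\V\To M_1$ such that $\lambda\le j(\kappa)$, $\lambda$ is regular, and $M_1\models|H_\lambda|=\lambda$. Let $M_n$ and $\pi_{m,n}$, for $m\le n\le\omega$, be the models and maps of its iteration, so that $M_0=\V$ and $\pi_{n,n+1}=\pi_{0,n}(j)$. Put $\kappa_n=\pi_{0,n}(\kappa)$ and $\lambda_n=\pi_{0,n}(\lambda)$.

We recall the standard facts. The model $M_\omega$ is well-founded. The tail of the iteration from $m$ on is the iteration of $\pi_{0,m}(j)$ as computed in $M_m$. Consequently,
\[\pi_{0,n+1}=j\circ\pi_{0,n},\qquad j(M_\omega)=M_\omega,\qquad j\circ\pi_{0,\omega}=\pi_{0,\omega}.\]
Every element of $M_\omega$ belongs to $\pi_{0,\omega}(d)$ for some $d$ of size $\kappa$. By Observation \ref{obs:closed}, $M_n$ is closed under $\kappa_m$-sequences from $M_m$, for $m\le n<\omega$.

\begin{thm}
\label{thm:omega}
The embedding $\pi_{0,\omega}:\V\To M_\omega$ is a Boolean ultrapower. Moreover, there is a sequence $\vec h=\seq{h_n}{n<\omega}$ in $\V$ such that $\vec h\rest m$ is generic over $M_m$ for every $m<\omega$, and the Boolean model is
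\[M_\omega[\vec h]=\bigcap_{m<\omega}M_m[\vec h\rest m].\]
\end{thm}

\begin{proof}
Let $\Lambda=\lambda_\omega$. Since $\lambda^\kappa=\lambda$, $j$ maps ordinals of cardinality $\lambda$ to ordinals of cardinality $\lambda$. So $|\lambda_n|=\lambda$ for all $n<\omega$, and $|\Lambda|=\lambda$. Also, $j$ fixes $\Lambda$ and every element of $\pi_{0,\omega}[\lambda]$. By Lemma \ref{lem:generic}, there is a function $h_0:\Lambda\To H_\lambda$ which is $M_1$-generic for $\Q_0=\Fn(\Lambda,H_\lambda,\lambda)^{M_1}$ and maps $\pi_{0,\omega}[\lambda]$ onto $H_\lambda$. Let $h_n=\pi_{0,n}(h_0)$ and $\Q_n=\pi_{0,n}(\Q_0)$. By elementarity, $h_n\in M_n$ is generic over $M_{n+1}$ for $\Q_n$, and
\begin{equation}
\label{eq:onto}
h_n\text{ maps }\pi_{n,\omega}[\lambda_n]\text{ onto }\pi_{0,n}(H_\lambda).
\end{equation}

Let $n<m<\omega$. Since $\lambda_n\le\kappa_{n+1}$, the closure of $M_m$ gives $\Q_n\in M_m$. The model $M_{n+1}$ contains $M_m$ and $h_{n+1},\ldots,h_{m-1}$. So by the product lemma, $\vec h\rest m$ is generic over $M_m$ for $\prod_{n<m}\Q_n$. This product is $\kappa_m^+$-c.c.~in $M_m$, by the $\Delta$-system lemma. Write $W_m=M_m[\vec h\rest m]$ and $N=M_\omega[\vec h]$, where $\vec h$ is identified with the set of triples $(n,\xi,h_n(\xi))$. The tail $\seq{h_{m+n}}{n<\omega}=\pi_{0,m}(\vec h)$ is in $M_m$, so $N\sub W_m$.

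\claim{(a)}{$N$ is a generic extension of $M_\omega$.}

We adapt the argument given for \Prikry{} sequences in \cite[Section 1]{Hayut}. Let $f:\eta\To\On$ be in $N$. As $f\in W_m$, there is an $F_m\in M_m$ with $f(\xi)\in F_m(\xi)$ and $|F_m(\xi)|^{M_m}\le\kappa_m$ for all $\xi<\eta$. In $M_m$, define
\[\bar F_m(\bar\xi)=\pi_{m,\omega}^{-1}[F_m(\pi_{m,\omega}(\bar\xi))]\]
for those $\bar\xi$ with $\pi_{m,\omega}(\bar\xi)<\eta$, and let $F'_m=\pi_{m,\omega}(\bar F_m)$. The values of $F'_m$ have size at most $\kappa_\omega$ in $M_\omega$. If $\xi$ and $f(\xi)$ are in the range of $\pi_{m,\omega}$, which is true for all large $m$, then $f(\xi)\in F'_m(\xi)$. The countably many functions $F'_m$ belong to a single set $\mathcal F\in M_\omega$ of size at most $\kappa_\omega$ in $M_\omega$. We may assume that $\mathcal F$ consists of functions whose values have size at most $\kappa_\omega$ in $M_\omega$. Let $F(\xi)$ be the union of the values of these functions at $\xi$. Then $F$ is as required in Theorem \ref{thm:Bukovsky}, with $\delta=\kappa_\omega$.

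\claim{(b)}{$\pi_{0,\omega}$ is a Boolean ultrapower with Boolean model $N$.}

Let $Y$ be the class of sets that are $\Sigma_1$-definable in $N$ from $\vec h$ and parameters in $\ran(\pi_{0,\omega})$. Suppose $\ran(\pi_{n,\omega})\sub Y$. By \eqref{eq:onto}, $\pi_{0,n}(H_\lambda)\sub Y$. The elements $a$ of this set are fixed by $\pi_{n+1,\omega}$, so every element of $\ran(\pi_{n+1,\omega})$ is of the form $\pi_{n,\omega}(f)(a)$, and lies in $Y$. By induction, $M_\omega\sub Y$. Now (b) follows from (a) and Lemma \ref{lem:criterion}.

\claim{(c)}{$\bigcap_{m<\omega}W_m\sub N$.}

Let $x\sub\eta$ be a set of ordinals in the intersection. Fix $m$, and let $N_m=M_\omega[\pi_{0,m}(\vec h)]\sub N$. By (b) and elementarity, $M_m$ satisfies that $\pi_{m,\omega}$ is a Boolean ultrapower with Boolean model $N_m$. Choose a sequence $\seq{A_\xi}{\xi<\eta}\in M_m$ of antichains of $\prod_{n<m}\Q_n$ such that $\xi\in x$ iff $A_\xi$ meets the filter $G_m$ determined by $\vec h\rest m$. In $M_m$, each $A_\xi$ consists of at most $\kappa_m$ tuples of subsets of $M_\omega$ of size at most $\kappa_m$. So $A_\xi\in N_m$, by Lemma \ref{lem:closure} in $M_m$. By the same lemma, applied to the sequence $\bar\xi\mapsto A_{\pi_{m,\omega}(\bar\xi)}$, there is a function $H\in N_m$ with $H(\xi)=A_\xi$ for all $\xi\in\eta\cap\ran(\pi_{m,\omega})$. Let $y_m$ be the set of $\xi<\eta$ such that $H(\xi)$ contains a tuple $\vec p$ with $p_n\sub h_n$ for all $n<m$. Then $y_m\in N$, and $y_m$ agrees with $x$ on $\ran(\pi_{m,\omega})$.

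By (b), $N$ is closed under $\omega$-sequences, so $\seq{y_m}{m<\omega}\in N$. As $x$ is the set of ordinals that belong to all but finitely many $y_m$, we get $x\in N$.

Finally, an $\in$-minimal counterexample $x$ to (c) would be a subset of some $\V_\gamma^N$. Let $u\in N$ be a bijection between $\V_\gamma^N$ and an ordinal. Then $u[x]$ is in every $W_m$, hence in $N$, and so $x\in N$.
\end{proof}

\subsection{Longer iterations}

Now let $\mu$ be any nonprincipal countably complete ultrafilter, on a set $X$, and let $M_\beta$ and $\pi_{\beta,\gamma}$ denote the models and maps of the iteration of $\V$ by $\mu$ and its images. For $\beta<\gamma$, let $s^\gamma_\beta$ be the image under $\pi_{\beta+1,\gamma}$ of the class of the identity in the ultrapower of $M_\beta$. For finite $a\sub\gamma$, let $s^\gamma_a$ list the $s^\gamma_\beta$ with $\beta\in a$ in the order of their indices. If $\mu$ is normal, these are the critical points.

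We use the standard representation of the iterates (see \cite{Kunen70}). Every element of $M_\gamma$ has the form $\pi_{0,\gamma}(f)(s^\gamma_a)$, and for $Y\sub X^{|a|}$,
\begin{equation}
\label{eq:indisc}
s^\gamma_a\in\pi_{0,\gamma}(Y)\iff Y\in\mu^{|a|},
\end{equation}
where $\mu^n$ is the $n$-th Fubini power of $\mu$. So every order preserving map $e:\alpha\To\gamma$ induces an elementary embedding from $M_\alpha$ to $M_\gamma$, which sends $\pi_{0,\alpha}(f)(s^\alpha_a)$ to $\pi_{0,\gamma}(f)(s^\gamma_{e[a]})$. The inclusion map induces $\pi_{\alpha,\gamma}$.

\begin{thm}
\label{thm:long}
If $\alpha>\omega$, then $\seq{s^\alpha_n}{n<\omega}$ belongs to no generic extension of $M_\alpha$. Consequently, $M_\alpha$ is a Boolean ultrapower of $\V$ if and only if $\alpha\le\omega$.
\end{thm}

The negative part concerns the model $M_\alpha$, whichever embedding into it is considered.

\begin{proof}
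Suppose that $N$ is a generic extension of $M_\alpha$ containing $\seq{s^\alpha_n}{n<\omega}$. We will describe the range of $\pi_{\omega,\alpha}$ in $N$ as the class on which two embeddings agree. Write $\alpha=\omega+\delta$, and let $\gamma=\alpha+\delta$. Define $e:\alpha\To\gamma$ by $e(n)=n$ for $n<\omega$ and $e(\omega+\xi)=\alpha+\xi$ for $\xi<\delta$. Let $\sigma:M_\alpha\To M_\gamma$ be the embedding induced by $e$, and let $\tau=\pi_{\alpha,\gamma}$. Note that $\tau$ is definable in $M_\alpha$.

\claim{(a)}{$\sigma\rest\eta\in N$ for every ordinal $\eta$.}

Let $X_\alpha=\pi_{0,\alpha}(X)$. The complement of $\ran(e)$ in $\gamma$ is $\alpha\setminus\omega$. So the ordinals below $\sigma(\xi)$ are exactly those of the form $\sigma(g)(s^\gamma_b)$, where $b\sub\alpha\setminus\omega$ is finite and $g:X_\alpha^{|b|}\To\xi$ is in $M_\alpha$. To compare two such ordinals, one only has to decide a statement of the form $s^\gamma_b\in\sigma(Y)$, with $Y\in M_\alpha$ and $b\in[\alpha\setminus\omega]^m$. We claim that
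\[s^\gamma_b\in\sigma(Y)\iff\exists n<\omega\ \forall c\in[\omega\setminus n]^m\ \ s^\alpha_c\in Y.\]
Indeed, let $Y=\pi_{0,\alpha}(f)(s^\alpha_a)$, and let $c\in[\omega]^m$ lie above $a\cap\omega$. Then $c$ is placed among the elements of $a$ just as $b$ is placed among those of $e[a]$. By \eqref{eq:indisc}, $s^\alpha_c\in Y$ iff $s^\gamma_b\in\pi_{0,\gamma}(f)(s^\gamma_{e[a]})=\sigma(Y)$. The right hand side of the displayed equivalence can be evaluated in $N$. So $N$ computes $\sigma(\xi)$ as an order type, uniformly for $\xi<\eta$.

\claim{(b)}{For $y\in M_\alpha$, we have $y\in\ran(\pi_{\omega,\alpha})$ iff $\sigma(y)=\tau(y)$.}

The implication from left to right holds because $e$ is the identity on $\omega$. Conversely, write $y=\pi_{0,\alpha}(f)(s^\alpha_c,s^\alpha_b)$, with $c\sub\omega$ and $b\sub\alpha\setminus\omega$. The equation $\tau(y)=\sigma(y)$ says that
\[\pi_{0,\gamma}(f)(s^\gamma_c,s^\gamma_b)=\pi_{0,\gamma}(f)(s^\gamma_c,s^\gamma_{e[b]}).\]
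Here $c$ lies below $b$, and $b$ lies below $e[b]$. Choose $c'\sub\omega$ above $c$ with $|c'|=|b|$. By \eqref{eq:indisc}, the same equation holds in $M_\alpha$ for the triple $c,c',b$. That is, $\pi_{0,\alpha}(f)(s^\alpha_c,s^\alpha_{c'})=y$. So $y\in\ran(\pi_{\omega,\alpha})$.

By (a) and (b), $N$ contains $\eta\cap\ran(\pi_{\omega,\alpha})$ for every $\eta$. Taking increasing enumerations, it contains $\pi_{\omega,\alpha}\rest\eta$ for every $\eta$. But $\pi_{\omega,\alpha}$ is nontrivial and definable in $M_\omega$. This contradicts Lemma \ref{lem:obstruction}.

A Boolean model is closed under $\omega$-sequences, so $M_\alpha$ is not a Boolean ultrapower for $\alpha>\omega$. The finite iterates are ordinary ultrapowers. For $\alpha=\omega$, the sequence $z=\seq{s^\omega_n}{n<\omega}$ belongs to every $M_m$. The proof of claim (a) in Theorem \ref{thm:omega}, with $W_m=M_m$ and $|X|$ in place of $\kappa$, shows that $M_\omega[z]$ is a generic extension of $M_\omega$. Every element of $M_\omega$ is $\pi_{0,\omega}(f)(z\rest n)$ for some $f$ and $n$, so Lemma \ref{lem:criterion} applies.
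\end{proof}

This proof uses that one $\omega$-sequence determines the whole ultrafilter. It does not apply as it stands to the extenders of Theorem \ref{thm:omega}.

\begin{question}
Can an iterate of a strong extender of length greater than $\omega$ be a Boolean ultrapower?
\end{question}

\end{document}
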